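# Converse Theorems for Potential Games and Zero-sum Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Potential games have pure Nash equilibria, and two-player zero-sum games have convex sets of equilibria. Both properties survive when each player bears an arbitrary cost of her own action. We ask which other games with real analytic payoffs are robust in this way. For two players and pure equilibria the answer is complete. A pure equilibrium exists for all costs if and only if the game is a weighted potential game, or is supermodular in two scalar indices, or has a player whose incentives do not depend on her opponent. For any number of players, suppose that the network of influences is strongly connected and that each influence is at least two-dimensional. Then a pure equilibrium exists for all costs if and only if the game is a weighted potential game, and the equilibrium set is convex for all costs if and only if the game is a weighted pairwise zero-sum game. We apply these results to multiproduct Cournot competition and to contests.

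## 1. Introduction

An observer of a market often knows how the firms affect one another's revenues, but knows little about their technologies. Fixed charges and indivisibilities can give a cost function almost any shape. The same is true of effort costs in a team or a contest. An equilibrium theorem is therefore most useful when it restricts only the interaction between the players and holds whatever their costs are.

Several classical theorems are of this kind. Potential games have pure equilibria (Monderer and Shapley, 1996), and so do games with scalar actions and strategic complementarities (Topkis, 1979; Vives, 1990). Two-player zero-sum games have convex equilibrium sets, and so do networks of such games (Bregman and Fokin, 1998; Cai et al., 2016).

Hwang and Rey-Bellet (2020) decompose every game, finite or continuous, into an identical interest normalized component, a zero-sum normalized component and a zero-sum equivalent potential component. They derive equilibrium properties for games in which some of the components vanish. With two players, the third component is, up to strategic equivalence, exactly a pair of cost functions. This raises the converse question: which interactions guarantee good equilibrium properties for all costs? Are the familiar classes merely convenient examples, or are they the only ones?

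We obtain three results.

First, we classify the two-player analytic games that have a pure equilibrium for all costs (Theorem 2.1). Apart from a trivial case, every such game is a weighted potential game or is supermodular in two scalar indices. The strategy sets may have any dimension, and no genericity is assumed. In every other game, existence already fails on menus of at most three actions per player.

Second, for $n$ players with multidimensional interactions, only weighted potential games remain (Theorem 2.2).

Third, under the same condition we prove a converse to the minimax theorem and its network version (Theorem 2.3). Unless the game is a weighted pairwise zero-sum game, some costs produce two strict equilibria. In particular, with three or more players, equivalence to a zero-sum game is not enough.

Earlier necessity theorems for pure equilibria concern congestion and cost sharing models (Harks and Klimm, 2012; Gopalakrishnan et al., 2014; Harks et al., 2021). Here a single game of arbitrary functional form is fixed and only the costs vary. We do not classify games with three or more players in which some influences are one-dimensional.

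Section 2 states the theorems, and Section 3 explains the finite games on which they rest. Section 4 gives applications and Section 5 concludes. Appendices A and B contain the main proofs, and Appendix C discusses existing results.

## 2. Characterization Theorems

### 2.1 Basic setup

There are $n\ge2$ players. Player $i$ chooses $s_i$ in a compact convex set $S_i\subset\mathbb R^{d_i}$ with nonempty interior, and $S=\prod_iS_i$. Throughout, each payoff function $f^{(i)}$ is real analytic on a neighborhood of $S$. We often use the fact that an analytic identity which holds on an open subset of a convex set holds on the whole set.

Two payoff functions of player $i$ are *strategically equivalent*, written $\sim$, if their difference does not depend on $s_i$. A *cost profile* $c$ consists of continuous functions $c_i:S_i\to\mathbb R$. The game $f-c$ has payoffs $f^{(i)}(s)-c_i(s_i)$. A pure equilibrium is *strict* if each action is the unique best response.

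**Definition 2.1.** The game $f$ has

- *property* **(E)** if $f-c$ has at least one pure Nash equilibrium for every $c$;
- *property* **(U)** if $f-c$ has at most one strict Nash equilibrium for every $c$.

Let $H_{ij}(s)$ be the $d_i\times d_j$ matrix $\partial^2f^{(i)}/\partial s_i\partial s_j$. For $i\ne j$, we say that $j$ *influences* $i$, and write $j\to i$, if $H_{ij}\not\equiv0$.

For two players we write $X=S_1$, $Y=S_2$, $A=f^{(1)}$, $B=f^{(2)}$, and
$$\Delta_A(x,x';y,y')=A(x',y')-A(x',y)-A(x,y')+A(x,y).$$
We define $\Delta_B$ in the same way.

**Definition 2.2.**

(i) $f$ is a *weighted potential game* if there are constants $w_i>0$ and a function $V$ with $w_if^{(i)}\sim V$ for all $i$.

(ii) $f$ is a *weighted pairwise zero-sum game* if there are constants $w_i>0$ and continuous functions $\zeta_i$, $A_{ij}$ with
$$w_if^{(i)}\sim\zeta_i(s_i)+\sum_{j\ne i}A_{ij}(s_i,s_j),\qquad A_{ij}(s_i,s_j)+A_{ji}(s_j,s_i)=0.$$

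(iii) A two-player game is *one-sided* if $\Delta_A\equiv0$ or $\Delta_B\equiv0$.

(iv) A two-player game is *scalar supermodular* if there are continuous $g:X\to\mathbb R$ and $h:Y\to\mathbb R$ such that $\Delta_A\ge0$ and $\Delta_B\ge0$ whenever $g(x')\ge g(x)$ and $h(y')\ge h(y)$.

In case (iv), the players interact only through the indices $g(x)$ and $h(y)$, and these are strategic complements. Reversing one index covers strategic substitutes.

### 2.2 Main results

**Theorem 2.1 (Two players).** *A two-player game has property (E) if and only if it is one-sided, a weighted potential game, or scalar supermodular.*

*Proof.* See Appendix A. ∎

**Example (Two actions do not suffice).** On $[-1,1]^2$ let
$$A=(x+y)^3,\qquad B=(x+y)^3+(x+y)^5.$$
Both $\Delta_A$ and $\Delta_B$ have the sign of $(x'-x)(y'-y)(x+x'+y+y')$. The players thus agree about complementarity on every rectangle, and every $2\times2$ subgame has a pure equilibrium for all costs.

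However, $\Delta_A$ and $\Delta_B$ are not proportional. Moreover, short intervals centered at $x\in\{-\frac12,\frac12\}$ and $y\in\{0,\frac34\}$ give one negative and three positive signs, which is impossible in a scalar supermodular game. By Theorem 2.1, (E) fails.

For $n$ players we use the following condition. It holds for generic games when every $d_i\ge2$.

**Condition (M).** The directed graph of influences is strongly connected, and whenever $j\to i$, the matrix $H_{ij}(s)$ has rank at least two for some $s$.

**Theorem 2.2 (Potential games).** *Under Condition (M), $f$ has property (E) if and only if it is a weighted potential game.*

Recall that a *coarse correlated equilibrium* is a distribution on $S$ from which no player gains by committing to a fixed action.

**Theorem 2.3 (Zero-sum games).** *Under Condition (M), the following statements are equivalent.*

*(i) $f$ has property (U).*

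*(ii) For every $c$, the set of mixed Nash equilibria of $f-c$ is convex.*

*(iii) For every $c$, the marginals of every coarse correlated equilibrium of $f-c$ form a Nash equilibrium.*

*(iv) $f$ is a weighted pairwise zero-sum game.*

*Proofs.* See Appendix B. ∎

Statement (iii) is the property through which no-regret learning finds Nash equilibria of zero-sum games.

For two players, the results take a simple form in the decomposition of Hwang and Rey-Bellet (2020). Let $T_i$ average a function over $S_i$, and put
$$W=\tfrac12(I-T_1)(I-T_2)(A+B),\qquad Z=\tfrac12(I-T_1)(I-T_2)(A-B).$$
Then $(W,W)$ and $(Z,-Z)$ are the identical interest and zero-sum normalized components.

**Corollary 2.1.** *Let $n=2$, and suppose that $H_{12}$ or $H_{21}$ has rank at least two somewhere. Then (E) holds if and only if $Z=\kappa W$ for a constant $|\kappa|\le1$. Likewise, (U) holds if and only if $W=\kappa Z$ for a constant $|\kappa|\le1$.*

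Thus it is not enough for one component to be small. Unless it is a multiple of the other, some costs make it decisive.

Symmetric games need no condition on dimension.

**Corollary 2.2.** *Suppose that a symmetric $n$-player game has property (E). Then either it is a potential game with equal weights, or every two-player game obtained by fixing the other $n-2$ actions is scalar supermodular.*

*Proofs.* See Appendix B.3. ∎

**Remark 2.1.** The rank condition cannot be dropped. On $[0,1]^2$, the game $(xy,\ xy+x^2y^2)$ has (E) but no weighted potential. The game $(xy,\ -xy-x^2y^2)$ is not weighted zero-sum. It has (U), because two strict equilibria would make $\Delta_A$ and $\Delta_B$ positive on the same rectangle.

**Remark 2.2.** Suppose that each $S_i$ is a box and $f^{(i)}$ is strictly increasing in each coordinate of $s_i$. Replacing $c_i(s_i)$ by $\min_{t\ge s_i}c_i(t)$ changes no best response. In this case the theorems remain true if only nondecreasing costs are allowed.

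## 3. Equilibrium properties of menu games

A *menu game* restricts each player to a nonempty finite subset of $S_i$ and assigns arbitrary costs to these actions.

**Lemma 3.1.** *For every menu game there is a cost profile $c$ such that $f-c$ has the same pure equilibria and the same strict equilibria. Moreover, $f$ has (E) if and only if every menu game has a pure equilibrium.*

*Proof.* Choose $L$ larger than the Lipschitz constants of the payoffs and of the menu costs. Extend the costs by
$$c_i(t)=\min_m\{c_i(m)+L|t-m|\},$$
where $m$ ranges over the menu. An action $t$ outside the menu is strictly dominated by a minimizing $m$. This proves the first statement and the "only if" part.

Conversely, given $c$, take increasing menus with dense union. By compactness and continuity, their pure equilibria have a limit point, and it is a pure equilibrium of $f-c$. ∎

### 3.1 Two-player games and assignments

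Given $x_1,\dots,x_k\in X$ and $y_1,\dots,y_k\in Y$, an *assignment* is a permutation $\sigma$. It is *optimal for $A$* if it maximizes $\sum_aA(x_a,y_{\sigma(a)})$. The next statement rests on the standard duality between optimal assignments and supporting prices (see Rochet, 1987).

**Proposition 3.1 (Assignments).** *A two-player game fails (E) if and only if, for some $x_1,\dots,x_k,y_1,\dots,y_k$, each of $A$ and $B$ has a unique optimal assignment and the two assignments differ. In that case some menu game with at most $k$ actions per player has no pure equilibrium.*

For a finite game this criterion amounts to finitely many inequalities, and it does not force a potential. On a continuum we can move the actions until two assignments tie for $A$. They must then tie for $B$ as well, which gives an equation. The following kind of tie is sufficient.

**Definition 3.1.** For fixed $(x,y)$, write $\varphi(t,s)=\Delta_A(x,t;y,s)$. A *pivot* of $A$ consists of interior points $x,t,t'\in X$ and $y,s,s'\in Y$ such that
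$$0>\varphi(t,s)=\varphi(t',s')>\max\{\varphi(t,s'),\varphi(t',s)\},$$
and the gradient of $\varphi$ is nonzero at $(t,s)$ and at $(t',s')$.

This definition is symmetric in $X$ and $Y$.

**Proposition 3.2 (A pivot forces a potential).** *Suppose that (E) holds, $\Delta_B\not\equiv0$, and $A$ has a pivot. Then $\Delta_B=r\Delta_A$ for a constant $r>0$.*

**Proposition 3.3 (No pivot forces an order).** *Suppose that $\Delta_A\not\equiv0$ and $A$ has no pivot. Then there are nonconstant analytic functions $g$ and $h$ with*
$$\operatorname{sign}\Delta_A(x,x';y,y')=\operatorname{sign}\big[(g(x')-g(x))(h(y')-h(y))\big]$$
*for all $x,x',y,y'$.*

*Proofs.* See Appendix A. ∎

These results also have a reading in matching theory. The optimal matchings of markets with three agents on each side determine an analytic surplus function, up to scale and additively separable terms, unless the agents sort on a single index on each side.

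### 3.2 Rings of players

With multidimensional interactions, two nearby actions per player are enough.

**Proposition 3.4 (Rings).** *Take distinct players, labeled $1,\dots,k$ modulo $k$, where $k\ge2$. Take an interior profile $s$ and vectors $u_i\in\mathbb R^{d_i}$, and put $a_{ij}=u_i^{\top}H_{ij}(s)u_j$. Suppose that*
$$|a_{i,i-1}|>\sum_{j\le k,\ j\ne i,\,i-1}|a_{ij}|\qquad\text{for } i=1,\dots,k.$$
*If $\prod_ia_{i,i-1}<0$, then (E) fails. If $\prod_ia_{i,i-1}>0$, then (U) fails.*

*Proof.* Give player $i\le k$ the actions $s_i+\theta_i\varepsilon u_i$, $\theta_i=\pm1$, with cost $c_i(t)=f^{(i)}(t,s_{-i})$. Give every other player $j$ the single action $s_j$. By Taylor's formula, the gain of player $i$ from choosing $+1$ instead of $-1$ is
$$2\varepsilon^2\sum_{j\le k,\ j\ne i}a_{ij}\theta_j+o(\varepsilon^2).$$
For small $\varepsilon$, her unique best response is therefore $\theta_i=\operatorname{sign}(a_{i,i-1})\,\theta_{i-1}$. These $k$ equations have no solution if the product of the signs is negative, and two solutions if it is positive. Now apply Lemma 3.1. ∎

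## 4. Applications

### 4.1 Multiproduct Cournot competition

With one good, Novshek (1985) shows that a Cournot equilibrium exists without convexity of costs whenever marginal revenue falls with the rivals' output. This covers a large class of nonlinear demands. With several goods the situation is very different.

Let $n\ge2$ firms choose $q_i\in[0,K]^m$. Let $Q=\sum_iq_i$ and $f^{(i)}=q_i\cdot P(Q)$, where the inverse demand $P$ is analytic.

**Proposition 4.1.** *Suppose that the Jacobian $DP$ has rank at least two somewhere. A pure equilibrium exists for all cost profiles if and only if $P$ is affine and $DP$ is symmetric.*

*Proof.* We have
$$(H_{ij})_{ab}=\partial_bP_a+\sum_cq_{ic}\,\partial_a\partial_bP_c.$$
At $q_i=0$ this is $DP$, which has rank at least two on a dense set. So Condition (M) holds. By Theorem 2.2, (E) is equivalent to the existence of positive weights with
$$w_i\Big(\partial_bP_a+\sum_cq_{ic}\,\partial_a\partial_bP_c\Big)=w_j\Big(\partial_aP_b+\sum_cq_{jc}\,\partial_a\partial_bP_c\Big)\qquad(i\ne j).$$
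Transfer output of good $c$ from firm $j$ to firm $i$, keeping $Q$ fixed. This gives $(w_i+w_j)\partial_a\partial_bP_c=0$, so $P$ is affine. Then $w_iDP=w_jDP^\top$, and taking norms gives $w_i=w_j$. The converse holds with equal weights. ∎

Even two unrelated markets with concave, decreasing demands can thus fail to have a pure equilibrium, if one demand is nonlinear and the firms have joint costs.

### 4.2 Contest games

Consider $m\ge2$ simultaneous lottery contests. Player $i$ chooses efforts $s_i\in[\delta,K]^m$, where $0<\delta<K$. She values prize $b$ at $v_{ib}>0$ and receives
$$f^{(i)}(s)=\sum_bv_{ib}\frac{s_{ib}}{R_b},\qquad R_b=\sum_js_{jb}.$$

**Proposition 4.2.** *The set of mixed equilibria is convex for all cost profiles if and only if $n=2$ and the two valuation vectors are proportional. In every other case, some costs produce two strict equilibria.*

*Proof.* The matrix $H_{ij}$ is diagonal with entries $v_{ib}(2s_{ib}-R_b)/R_b^3$, so Condition (M) holds. If $n\ge3$, then $H_{ij}$ depends on a third player's action, which is impossible in a pairwise game. If $n=2$, the identity $w_1H_{12}=-w_2H_{21}^\top$ says that $w_1v_{1b}=w_2v_{2b}$ for all $b$. Apply Theorem 2.3. ∎

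With common valuations these games are zero-sum equivalent for every $n$. Hwang and Rey-Bellet (2020) derive convexity of the equilibrium set from zero-sum equivalence together with a convexity assumption on payoffs. Proposition 4.2 shows that some such assumption is needed when $n\ge3$.

## 5. Conclusion

For two-player analytic games, weighted potentials and scalar complementarities are the only nontrivial reasons for which pure equilibria exist regardless of costs. Under Condition (M), always having at least one pure equilibrium characterizes weighted potential games. Always having at most one strict equilibrium characterizes weighted pairwise zero-sum games.

The case of three or more players with some one-dimensional influences remains open. Theorem 2.1 restricts every pair of players in such a game. A full classification must also include the aggregative games of Novshek (1985), Kukushkin (1994) and Dubey et al. (2006).

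## Appendix A. Two-player games

### A.1 Proof of Proposition 3.1

Suppose that $\sigma$ is the unique optimal assignment for $A$. It remains optimal when its entries are lowered by a small $\varepsilon>0$. Linear programming duality then gives numbers $c_a$ and $v_b$ with
$$A(x_a,y_b)-c_a\le v_b\quad(b\ne\sigma(a)),\qquad A(x_a,y_b)-c_a=v_b+\varepsilon\quad(b=\sigma(a)).$$
With the costs $c_a$, the unique best response to $y_{\sigma(a)}$ is $x_a$. Note that the listed actions are distinct, because the optimum is unique.

If $\tau\ne\sigma$ is the unique optimum for $B$, there are likewise costs for which the unique best response to $x_a$ is $y_{\tau(a)}$. Delete each row with $\sigma(a)=\tau(a)$, together with its column. A pure equilibrium $(x_a,y_b)$ of the remaining menu game would satisfy $b=\sigma(a)=\tau(a)$, so there is none.

Conversely, suppose that (E) fails. By Lemma 3.1, some menu game has no pure equilibrium. This persists under small changes of the costs, so we may assume that all best responses to pure actions are unique. Iterating them leads to a cycle $x_1,y_1,\dots,x_k,y_k$ of distinct actions, with $k\ge2$, in which $y_l$ answers $x_l$ and $x_{l+1}$ answers $y_l$. Costs contribute the same amount to every assignment. Hence $\{(x_l,y_l)\}$ is the unique optimum for $B$, and $\{(x_{l+1},y_l)\}$ is the unique optimum for $A$. ∎

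The case $k=2$ shows that (E) implies
$$\Delta_A\,\Delta_B\ge0.\tag{1}$$

### A.2 Proof of Proposition 3.2

*Step 1: $B$ has a unique optimal assignment on a dense subset of $X^3\times Y^3$.* Let $\sigma\ne\tau$, and choose $a$ with $\sigma(a)\ne\tau(a)$. Put $x$ in row $a$ and $x'$ in the other rows. Put $y$ in column $\sigma(a)$ and $y'$ in the other columns. The values of $\sigma$ and $\tau$ then differ by $\Delta_B(x,x';y,y')$. Their difference is therefore a nonzero analytic function on $X^3\times Y^3$, and its zero set is nowhere dense.

*Step 2: a tie for $A$ is a tie for $B$.* Write $\psi(t,s)=\Delta_B(x,t;y,s)$. Take rows $x,t,t'$ and columns $y,s,s'$. Up to a common additive constant, the six assignments have the $A$-values
$$\varphi(t,s),\quad\varphi(t',s'),\quad\varphi(t,s'),\quad\varphi(t',s),\quad\varphi(t,s)+\varphi(t',s'),\quad\varphi(t,s')+\varphi(t',s).$$
Their $B$-values are the same expressions in $\psi$. Near the pivot, each of the first two $A$-values exceeds the other four.

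By Proposition 3.1, Step 1 and continuity, near the pivot
$$\varphi(t,s)>\varphi(t',s')\ \Longrightarrow\ \psi(t,s)\ge\psi(t',s'),$$
and the same holds with both inequalities reversed. The gradient of $\varphi$ is nonzero, so each nearby point of equality is a limit of points of both kinds. Thus, near the pivot,
$$\varphi(t,s)=\varphi(t',s')\ \Longrightarrow\ \psi(t,s)=\psi(t',s').\tag{2}$$

*Step 3: an identity.* Take any $(x,y,t,s)$ close to its value at the pivot. Since the gradient at $(t',s')$ is nonzero, we can adjust $(t',s')$ so that $\varphi(t,s)=\varphi(t',s')$. By (2), $\psi$ is locally constant on the level set of $\varphi$ through $(t,s)$. The gradients of $\varphi$ and $\psi$ are therefore parallel there.

Let $\partial_u$ and $\partial_v$ denote directional derivatives in the $X$-variable and the $Y$-variable. We obtain
$$\partial_u\varphi\;\partial_v\psi=\partial_u\psi\;\partial_v\varphi\qquad\text{for all }u,v,\tag{3}$$
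where
$$\partial_u\varphi=\partial_uA(t,s)-\partial_uA(t,y),\qquad\partial_v\varphi=\partial_vA(t,s)-\partial_vA(x,s),$$
and similarly for $\psi$. By analyticity, (3) holds for all $x,t\in X$ and $y,s\in Y$.

*Step 4: the ratio is constant.* Choose $u,v$ with $\partial_u\partial_vA\not\equiv0$. On an open dense set, (3) reads
$$r:=\frac{\partial_uB(t,s)-\partial_uB(t,y)}{\partial_uA(t,s)-\partial_uA(t,y)}=\frac{\partial_vB(t,s)-\partial_vB(x,s)}{\partial_vA(t,s)-\partial_vA(x,s)}.$$
The second fraction does not involve $y$, and the first is symmetric in $s$ and $y$. So the derivatives of $r$ in $y$ and in $s$ vanish. The first fraction does not involve $x$, and the second is symmetric in $t$ and $x$. So the derivatives in $x$ and in $t$ vanish too.

Hence $\partial_v\psi=r\,\partial_v\varphi$ for a constant $r$, first on an open set and then everywhere. Now (3) gives $\partial_{u'}\psi=r\,\partial_{u'}\varphi$ for every $u'$. Both $\varphi$ and $\psi$ vanish at $t=x$, so $\psi=r\varphi$. Finally, $r>0$ by (1) and $\Delta_B\not\equiv0$. ∎

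### A.3 Proof of Proposition 3.3

Call $x_0,x_1\in X$ *twins* if $A(x_1,\cdot)-A(x_0,\cdot)$ is constant. Call a point *regular* for a function $\alpha$ if it is interior and $\nabla\alpha\ne0$ there.

**Lemma A.1.** *Let $y_0$ be interior, and let $\alpha=\partial_vA(\cdot,y_0)$. Suppose that $x_0,x_1$ are regular for $\alpha$, that $\alpha(x_0)=\alpha(x_1)$, and that they are not twins. Then $A$ has a pivot.*

*Proof.* The function $A(x_1,\cdot)-A(x_0,\cdot)$ is not constant on any open set. For a fixed small $\varepsilon\neq0$, the points $y(\varepsilon)=y_0+\varepsilon v+\varepsilon^2w$ with $|w|\le1$ fill a ball. We can therefore choose $w$ so that this function is nonconstant along the curve $y(\cdot)$. By analyticity it is nonconstant near $\varepsilon=0$.

Choose $u_0,u_1$ with $\partial_{u_l}\alpha(x_l)\ne0$, and put
$$F(\tau,\varepsilon)=A(x_0+\tau u_0,\,y(\varepsilon)),\qquad G(\tau,\varepsilon)=A(x_1+\tau u_1,\,y(\varepsilon)).$$
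Subscripts denote partial derivatives. At the origin, $F_\varepsilon=G_\varepsilon$ and $F_{\tau\varepsilon}G_{\tau\varepsilon}\ne0$. The implicit function theorem gives a function $\xi$ with $\xi(0)=0$ and
$$G_\varepsilon(\xi(\varepsilon),\varepsilon)=F_\varepsilon(0,\varepsilon).$$
It is nonconstant near $0$, because $G(0,\cdot)-F(0,\cdot)$ is nonconstant. Take a small $\varepsilon_0$ with $\xi'(\varepsilon_0)\ne0$. Differentiating the last equation gives $G_{\varepsilon\varepsilon}(\xi(\varepsilon_0),\varepsilon_0)\ne F_{\varepsilon\varepsilon}(0,\varepsilon_0)$.

Move the origins of $F$ and $G$ to these two points. At the new origin,
$$F_\varepsilon=G_\varepsilon,\qquad F_{\tau\varepsilon}G_{\tau\varepsilon}\ne0,\qquad F_{\varepsilon\varepsilon}\ne G_{\varepsilon\varepsilon}.$$
These conditions are symmetric in $F$ and $G$. We may thus assume that $\gamma=(F_{\varepsilon\varepsilon}-G_{\varepsilon\varepsilon})/2>0$. Rescale the variable $\tau$ of $G$, possibly by a negative factor, so that $G_{\tau\varepsilon}=\gamma$.

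Let $(x,y)$ be the profile corresponding to the origin of $F$. Let $(t,s)$ be the profile corresponding to the argument $(\tau,\varepsilon)$ of $G$. Then
$$\varphi(t,s)=G(\tau,\varepsilon)-G(\tau,0)-F(0,\varepsilon)+F(0,0)=\gamma\varepsilon(\tau-\varepsilon)+O(|\tau|^3+|\varepsilon|^3).$$

For small $\eta>0$, take $(\tau,\varepsilon)=(\eta/2,\eta)$ and $(\tau',\varepsilon')=(-\eta/2,-\eta)$. Up to errors $O(\eta^3)$, the values $\varphi(t,s)$ and $\varphi(t',s')$ equal $-\gamma\eta^2/2$, while $\varphi(t,s')$ and $\varphi(t',s)$ equal $-3\gamma\eta^2/2$. The derivative in $\tau$ at the two points is $\pm\gamma\eta+O(\eta^2)\ne0$. A change of $\tau$ by $O(\eta^2)$ makes the first two values equal and yields a pivot. ∎

**Lemma A.2.** *Let $\alpha$ be nonconstant and analytic on a neighborhood of $X$, and let $T$ be a continuous map from $X$ to a normed space. Suppose that $T(x)=T(x')$ whenever $x,x'$ are regular and $\alpha(x)=\alpha(x')$. Then $T$ is a continuous function of $\alpha$ on all of $X$.*

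*Proof.* On regular points, write $T=\widetilde T\circ\alpha$. Let $x\in X$ and $c=\alpha(x)$. Join $x$ by a segment to an interior point where $\alpha\ne c$. By analyticity, $\alpha$ has nonzero derivative along this segment at all points close to $x$, except possibly at $x$. So $T(x)$ is one of the one-sided limits $\widetilde T(c+)$ and $\widetilde T(c-)$.

If $c$ is the minimum or the maximum of $\alpha$, only one side is possible. Otherwise, $\alpha-c$ changes sign at some point of an interior segment, and both limits equal the value of $T$ at that point. In either case $T(x)$ depends only on $c$. Continuity in $c$ follows from the compactness of $X$. ∎

*Proof of Proposition 3.3.* Choose interior points $x_*,y_*$ and directions $u,v$ with $\partial_u\partial_vA(x_*,y_*)>0$. Put
$$g=\partial_vA(\cdot,y_*),\qquad h=\partial_uA(x_*,\cdot).$$

Consider any nonconstant function $\alpha=\partial_{v'}A(\cdot,y)$ with $y$ interior. Apply Lemmas A.1 and A.2 with $T(x)=A(x,\cdot)-A(x,y_*)\in C(Y)$. They show that points with equal values of $\alpha$ are twins. Conversely, twins clearly have equal values of $\alpha$.

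Hence $\alpha$ and $g$ have the same level sets. So $\alpha$ is a continuous injective function of $g$ on the interval $g(X)$, and is therefore strictly monotone in $g$. Exchanging $X$ and $Y$ shows in the same way that $A(\cdot,y')-A(\cdot,y)$ is constant when $h(y)=h(y')$. Thus $\Delta_A=0$ whenever $g(x)=g(x')$ or $h(y)=h(y')$.

Now let $g(x')>g(x)$, and put $a=A(x',\cdot)-A(x,\cdot)$. We have just seen that $a=\tilde a\circ h$ for a continuous function $\tilde a$. Let $y$ be regular for $h$, and choose $v'$ with $\partial_{v'}h(y)>0$. For $\alpha=\partial_{v'}A(\cdot,y)$ we have
$$\partial_u\alpha(x_*)=\partial_{v'}h(y)>0,\qquad\partial_ug(x_*)>0.$$
So $\alpha$ is strictly increasing in $g$, and $\partial_{v'}a(y)=\alpha(x')-\alpha(x)>0$. Therefore $\tilde a'(h(y))>0$.

An interior segment on which $h$ is nonconstant contains only finitely many points that are not regular. It follows that $\tilde a$ is strictly increasing on $h(\operatorname{int}Y)$, and by continuity on $h(Y)$. Hence $\Delta_A(x,x';y,y')>0$ when $h(y')>h(y)$. The other cases follow by antisymmetry. ∎

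### A.4 Proof of Theorem 2.1

*Sufficiency.* In a one-sided game, one player has an action that is optimal against everything, and the other responds to it. In a weighted potential game, a maximizer of $V-\sum_iw_ic_i$ is an equilibrium. In a scalar supermodular game, sort the rows by $g$ and the columns by $h$. Removing an inversion from an assignment never lowers its value, so the sorted assignment is optimal for both $A$ and $B$. Proposition 3.1 then gives (E).

*Necessity.* Suppose that (E) holds and the game is not one-sided. If $A$ has a pivot, Proposition 3.2 gives $B=rA+p(x)+q(y)$ with $r>0$. Then $rA+q$ is a potential with weights $(r,1)$.

Otherwise, take $g$ and $h$ from Proposition 3.3. Let $h(y')>h(y)$, and put $b=B(\cdot,y')-B(\cdot,y)$. By (1), $g(x)<g(x')$ implies $b(x)\le b(x')$. A regular point of $g$ can be approached from both sides of its level set, so $b$ agrees at regular points with the same value of $g$. By Lemma A.2, $b$ is a nondecreasing function of $g$.

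Thus $\Delta_B\ge0$ when $g(x')\ge g(x)$ and $h(y')>h(y)$, with equality if $g(x')=g(x)$. Pairs with $h(y')\ne h(y)$ are dense, so $\Delta_B=0$ whenever $g(x')=g(x)$. Symmetrically, $\Delta_B=0$ whenever $h(y')=h(y)$. The game is scalar supermodular. ∎

The necessity proof used Proposition 3.1 only for $k\le3$. This justifies the statement about three actions in the Introduction.

## Appendix B. Games with $n$ players

### B.1 A common identity

**Proposition B.1.** *Assume Condition (M). Suppose that either (E) holds and $\epsilon=1$, or (U) holds and $\epsilon=-1$. Then there are constants $w_i>0$ with*
$$w_jH_{ji}^\top=\epsilon\,w_iH_{ij}\quad\text{on }S,\text{ for all }i\ne j.\tag{4}$$

*Proof.* By analyticity, there is an open ball $O\subset S$ on which $H_{ij}$ has rank at least two for every influence $j\to i$. Fix $s\in O$ in the first two steps.

*Step 1: pairs.* Let $j\to i$, and write $K=H_{ij}(s)$ and $L=\epsilon H_{ji}(s)^\top$. Proposition 3.4 with $k=2$ gives
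$$(u^\top Kv)(u^\top Lv)\ge0\qquad\text{for all }u,v.$$
If $Kv\ne0$, this forces $Lv=\lambda(v)Kv$ with $\lambda(v)\ge0$. If $Kv$ and $Kv'$ are independent, linearity gives $\lambda(v)=\lambda(v+v')=\lambda(v')$. If they are parallel, compare both with a third vector whose image is independent of them. Hence
$$H_{ji}^\top=\epsilon\lambda_{ij}H_{ij},\qquad\lambda_{ij}=\lambda_{ij}(s)\ge0.\tag{5}$$
If also $i\to j$, then $\lambda_{ij}\lambda_{ji}=1$. Otherwise $\lambda_{ij}=0$.

*Step 2: cycles.* For a directed cycle, let $\Lambda$ be the product of $\lambda_{ij}$ over its edges $j\to i$. We claim that $\Lambda=1$.

Suppose not, and take a shortest cycle with $\Lambda\ne1$. Its length $k$ is at least three. It has no chord. Indeed, a one-way chord would close a shorter directed cycle with product $0$. A two-way chord would split it into two shorter directed cycles whose products multiply to $\Lambda$.

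If $\Lambda>1$, all its edges are two-way, and we reverse the cycle. So assume that $\Lambda<1$, and label the cycle $1\to2\to\dots\to k\to1$.

Write $K_i=H_{i,i-1}(s)$ and $\lambda_i=\lambda_{i,i-1}$. Since $\Lambda<1$, there are numbers $\lambda_i'>\lambda_i$ with product one. Choose nonzero numbers $p_i$ with
$$|p_i|=\lambda'_{i+1}|p_{i+1}|\quad\text{for all }i,\qquad\epsilon\prod_ip_i<0.$$

We next find vectors with $u_i^\top K_iu_{i-1}=p_i$ for all $i$. First choose $u_k,u_1,\dots,u_{k-2}$ so that

- $u_i^\top K_iu_{i-1}\ne0$ for $1\le i\le k-2$, and
- $K_{k-1}u_{k-2}$ and $K_k^\top u_k$ are linearly independent.

Each requirement holds outside a proper algebraic set. For the second one, this is because the ranks are at least two and $u_{k-2},u_k$ are different variables. Rescale $u_1,\dots,u_{k-2}$ in turn to obtain $p_1,\dots,p_{k-2}$. The remaining two equations are independent linear equations for $u_{k-1}$, so they can be solved.

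In the notation of Proposition 3.4, we now have
$$a_{i,i-1}=p_i,\qquad|a_{i,i+1}|=\lambda_{i+1}|p_{i+1}|<|p_i|,$$
and all other $a_{ij}$ vanish. That proposition contradicts (E) if $\epsilon=1$, and (U) if $\epsilon=-1$. This proves the claim.

By strong connectivity, every influence lies on a directed cycle. Hence every influence is mutual.

*Step 3: the ratios are constant.* Equation (5) shows that $\lambda_{ij}$ is differentiable on $O$. Let $a,a'$ index coordinates of $s_i$, and let $b$ index coordinates of $s_j$. Then (5) reads
$$\partial_a\partial_bf^{(j)}=\epsilon\lambda_{ij}\,\partial_a\partial_bf^{(i)}.$$
Differentiate in $a'$ and use the symmetry of third derivatives:
$$(\partial_{a'}\lambda_{ij})(H_{ij})_{ab}=(\partial_a\lambda_{ij})(H_{ij})_{a'b}.$$
If the gradient of $\lambda_{ij}$ in $s_i$ were nonzero, all columns of $H_{ij}$ would be parallel to it. This contradicts the rank condition. So $\lambda_{ij}$ does not depend on $s_i$. The same argument with rows shows that it does not depend on $s_j$.

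Let $l$ be a third player, and let $c$ index a coordinate of $s_l$. If $l$ is linked to both $i$ and $j$, Step 2 gives $\lambda_{ij}=\lambda_{il}\lambda_{lj}$, which does not depend on $s_l$.

Otherwise, we may assume that $l$ is not linked to $i$, so that $\partial_a\partial_cf^{(i)}=\partial_a\partial_cf^{(l)}=0$. We also have $\partial_b\partial_cf^{(j)}=\mu\,\partial_b\partial_cf^{(l)}$, where $\mu=\epsilon\lambda_{lj}$ if $l$ is linked to $j$, and $\mu=0$ if not. Computing $\partial_a\partial_b\partial_cf^{(j)}$ in two ways gives
$$\epsilon(\partial_c\lambda_{ij})(H_{ij})_{ab}=(\partial_a\mu)\,\partial_b\partial_cf^{(l)}.$$
As a matrix in $(a,b)$, the right side has rank at most one. Hence $\partial_c\lambda_{ij}=0$.

Thus the $\lambda_{ij}$ are positive constants with product one around every cycle. They can be written as $\lambda_{ij}=w_i/w_j$. This gives (4) on $O$, and hence on $S$. ∎

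Analyticity was used here only to choose $O$ and to extend (4). Theorems 2.2 and 2.3 therefore also hold for $C^3$ payoffs, provided that every influence has rank at least two everywhere.

### B.2 Proofs of Theorems 2.2 and 2.3

*Theorem 2.2.* If (E) holds, (4) with $\epsilon=1$ says that the vector field $(w_i\nabla_{s_i}f^{(i)})_i$ has a symmetric Jacobian. Since $S$ is convex, this field is the gradient of a function $V$, and $w_if^{(i)}\sim V$. Conversely, a maximizer of $V-\sum_iw_ic_i$ is a pure equilibrium of $f-c$. ∎

*Theorem 2.3, (i) ⇒ (iv).* Put $F_i=w_if^{(i)}$, with weights from (4) for $\epsilon=-1$. Let $D$ be a third derivative taken in one coordinate of each of three distinct players $i,j,l$. By (4),
$$DF_i=-DF_j=DF_l=-DF_i,$$
so $DF_i=0$. Thus $H_{ij}$ depends only on $(s_i,s_j)$.

Fix $o\in S$. Let $A_{ij}(s_i,s_j)$ be the double difference of $F_i$ between $(o_i,o_j)$ and $(s_i,s_j)$, with the other actions held at $o$. Then $A_{ij}+A_{ji}=0$ by (4). The function $F_i-\sum_jA_{ij}$ has no mixed derivatives between $s_i$ and $s_{-i}$. It is therefore a function of $s_i$ plus a function of $s_{-i}$, which is (iv).

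*(iv) ⇒ (ii) and (iii).* This is the known argument (Cai et al., 2016). Rescale the payoffs, drop the nonstrategic terms, and absorb the costs into $\zeta_i$. The payoffs become $G_i=\zeta_i+\sum_jA_{ij}$, and $\sum_iG_i=\sum_i\zeta_i$. For a mixed profile $\sigma$, the total gain from best responses is
$$\Phi(\sigma)=\sum_i\max_{t\in S_i}G_i(t,\sigma_{-i})-\sum_i\int\zeta_i\,d\sigma_i.$$
This function is nonnegative and vanishes exactly at the Nash equilibria. It is convex, because $G_i(t,\sigma_{-i})$ is jointly affine in the opponents' strategies. This gives (ii).

In a coarse correlated equilibrium with marginals $\sigma$, a deviation to $t$ earns $G_i(t,\sigma_{-i})$. The players' expected payoffs sum to $\sum_i\int\zeta_i\,d\sigma_i$. Hence $\Phi(\sigma)\le0$, which gives (iii).

*(ii) or (iii) ⇒ (i).* Suppose that $s\ne s'$ are strict equilibria of $f-c$. The profile $\sigma_i=(1-\eta)\delta_{s_i}+\eta\delta_{s_i'}$ is a convex combination of them. It is also the profile of marginals of the coarse correlated equilibrium $(1-\eta)\delta_s+\eta\delta_{s'}$. For small $\eta>0$, a player with $s_i\ne s_i'$ strictly prefers $s_i$ to $s_i'$ against $\sigma_{-i}$. So $\sigma$ is not a Nash equilibrium, and both (ii) and (iii) fail. ∎

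### B.3 Proofs of the corollaries

*Corollary 2.1.* Suppose that $H_{12}$ has rank at least two somewhere. Step 1 and the first part of Step 3 above use only this assumption. They give $\Delta_B=\epsilon\lambda\Delta_A$ for a constant $\lambda\ge0$. The operator $(I-T_1)(I-T_2)$ annihilates exactly the additively separable functions, so
$$W-Z=\epsilon\lambda(W+Z).$$
This is the stated relation with $\kappa=(1-\lambda)/(1+\lambda)$.

Conversely, if $|\kappa|<1$, the game is a weighted potential game or a weighted zero-sum game, respectively. If $|\kappa|=1$, it is one-sided, and a one-sided game has both (E) and (U). ∎

*Corollary 2.2.* By Lemma 3.1, each two-player restriction has (E). By symmetry, it satisfies $B(x,y)=A(y,x)$.

Suppose that some restriction is not scalar supermodular. Then $\Delta_A\not\equiv0$ and $\Delta_B\not\equiv0$, and Appendix A.4 shows that $A$ has a pivot. By the implicit function theorem, a pivot persists under small changes of the other players' actions. For all such actions, Proposition 3.2 gives $\Delta_B=r\Delta_A$ with $r>0$. Exchanging the two players gives $r^2=1$.

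Thus $H_{21}^\top=H_{12}$ on an open set, and hence everywhere. By symmetry the same holds for every pair of players, and a potential exists as in Appendix B.2. ∎

## Appendix C. Existing results

The sufficiency parts of our theorems are known, and are due to the authors cited in the Introduction. Our contribution is necessity.

**Pure equilibria.** Harks and Klimm (2012) characterize the sets of resource cost functions for which all weighted congestion games have pure equilibria. Gopalakrishnan et al. (2014) show that the sharing rules which guarantee pure equilibria in cost sharing games induce potential games.

The closest result to Theorem 2.2 is that of Harks et al. (2021). They show that, in unweighted resource graph games, existence for all strategy spaces requires linear and symmetric cross effects between resources. Proposition 4.1 has the same flavor. These papers work within a resource model, whereas our theorems assume no such form. The alternative between a potential and scalar supermodularity in Theorem 2.1 appears to be new.

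**Zero-sum games.** Moulin and Vial (1978) characterize two-player strategically zero-sum games through the impossibility of improving on completely mixed equilibria. Adler et al. (2009) show that games which are strictly competitive in mixed strategies are affine variants of zero-sum games. Theorem 2.3 covers any number of players, and its hypothesis (U) concerns only the number of strict equilibria.

**Methods.** The link between supporting prices and optimal assignments in Proposition 3.1 is the cyclic monotonicity principle of Rochet (1987). The contrast between flexibility in one dimension and rigidity in several is familiar from mechanism design (Roberts, 1979; Jehiel et al., 2006). Steps 1 and 3 of Proposition B.1 are in the spirit of that literature. Such pairwise comparisons cannot prove Theorem 2.1, as the example in Section 2.2 shows. This is why we use pivots.
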